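\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cK}{\mathcal K}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}

\title{The Sharp Exponent of Electron-electron Relaxation\\
in a Disordered Coulomb Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast a weak electron-electron interaction can change the
populations of the localized states of a one-dimensional Anderson model. The
interaction has strength $U$ and decays as $r^{-p}$. The disorder strength is
arbitrary, and the many-body dynamics is treated without factorization.

We prove that the shortest relaxation time of a population, taken over all
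initial states and all electron numbers, is $U^{-(p+3)+o(1)}$. For the
unscreened Coulomb interaction the fastest rate is therefore $U^{4+o(1)}$, far
below the golden-rule value $U^2$. It is attained by resonant energy exchange
with an electron at a distance of about $1/U$.
\end{abstract}

\section{Introduction}

In a disordered chain all single particle states are localized, and their
populations can change only through the interaction between electrons. How fast
this happens is particularly delicate for the Coulomb interaction, which couples
every transition to arbitrarily distant ones.

Bozsoki, Varga and Schomerus \cite{BVS} studied this question by integrating the
factorized equation of motion of the density matrix on a chain of 20 sites. They
fitted a relaxation rate $\Gamma\propto U^{c}$ with $c\approx1.6$. An earlier
Boltzmann calculation had given an exponent closer to 2 \cite{Varga}. They left
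open the origin of these exponents and the effect of the neglected correlations.

The present paper settles the weak-coupling exponent of the fastest relaxation,
with all correlations kept. For an interaction $U/r^p$ and any fixed disorder,
we prove two matching statements. First, no initial state changes a given
population appreciably before the time $U^{-(p+3)+\eta}$. Second, some initial
state empties the orbital before the time $U^{-(p+3)-\eta}$. Here $\eta>0$ is
arbitrary. For the model of \cite{BVS} the exponent is thus $c=4$.

The value has a simple interpretation. The other electrons can shift a transition
frequency by an amount of order $U$. The nearest transition that matches to this
accuracy lies at a distance $r\sim1/U$. The dipole--dipole coupling to it is
$Ur^{-p-2}\sim U^{p+3}$. The work lies in showing that no process of any order
is faster, and that this resonance can be realized.

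Resonance counting for long-range interactions has a long history in
non-rigorous treatments \cite{FA,Burin,Gutman,NG}, and so do interaction-induced
shifts of resonances \cite{GMPB}. The rigorous results on slow many-body dynamics
that we know of concern short-range forces. Quantum systems have been treated at
strong disorder \cite{DHMP,MLL,MBL}. For arbitrary potentials, a comparison with
the free dynamics is available at times below $1/U$ \cite{AHLT}. The closest
result at arbitrary disorder is that of De Roeck, Huveneers and Pro\'sniak
\cite{DHP} on a classical anharmonic chain. As they point out, their bound on
small denominators does not apply to Schr\"odinger eigenvalues; see also
\cite{MSWZ}. We know of no earlier proof of either of our two bounds.

Several tools are borrowed. Dressed populations were constructed perturbatively
in \cite{RMS}. Removing only those terms that violate one chosen conservation law
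follows \cite{WZ}. Studying combinations of eigenvalues through their gradients
in the potential goes back to \cite{FKS,Klopp}.

\section{Model}

\subsection{The Hamiltonian}

We consider spinless electrons on $\mathbb Z$ and set $\hbar$, the hopping and
the lattice constant to one. The single particle Hamiltonian is
\[
(hu)(x)=u(x+1)+u(x-1)+v_xu(x).
\]
The $v_x$ are independent and have a common bounded density of compact support.
A box distribution of any width is an example. Let $H_0$ be the second
quantization of $h$, let $\rho_x=c_x^\dagger c_x$, and put
\begin{equation}
H=H_0+U\cV,\qquad \cV=\frac12\sum_{x,y}V(x-y)\rho_x\rho_y,\qquad
V(r)=(|r|+a_0)^{-p},
\end{equation}
with $p,a_0>0$ and $0<U\le1$. The interaction of \cite{BVS} is $p=1$, $a_0=1/2$.
The terms with $x=y$ only add a constant per electron.

$H$ is bounded in each sector of fixed electron number. We write
$O(t)=e^{itH}Oe^{-itH}$, and $\|\cdot\|$ is the norm on Fock space. Norm bounds
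therefore hold for all states and all electron numbers, including any filling of
an arbitrarily long stretch of the chain.

Throughout, $s=p+1$ and $\jb r=1+|r|$. The constants $C,c>0$ may change from line
to line and never depend on $U$ or $t$. In almost sure statements they may depend
on the sample. With $\Xi=\jb{x-x'}\jb{y-y'}/\jb{x'-y'}$ we have
\begin{equation}\label{diff}
\begin{aligned}
|V(x-y)-V(x'-y)|&\le C\,\Xi^{s},\\
|V(x-y)-V(x'-y)-V(x-y')+V(x'-y')|&\le C\,\Xi^{s+1}.
\end{aligned}
\end{equation}
If $|x-x'|+|y-y'|<|x'-y'|/2$ this is the mean value theorem. Otherwise
$\Xi\ge1/2$ and the bounds are trivial.

\subsection{Single Particle Basis}

Almost surely $h$ has simple pure point spectrum, with energies $\epsilon_\beta$
and real orthonormal orbitals $\phi_\beta$. There is $\xi>0$ such that
\begin{equation}\label{KS}
\mathbb E\sum_\beta|\phi_\beta(x)\phi_\beta(y)|\le Ce^{-|x-y|/\xi},
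\end{equation}
both for $h$ and, uniformly, for its restrictions to intervals \cite{KS}. Thus
$H_0=\sum_\beta\epsilon_\beta n_\beta$, with the populations
$n_\beta=c_\beta^\dagger c_\beta$.

Let the centre $x_\beta$ be a maximum point of $|\phi_\beta|$. Sum \eqref{KS}
against $\jb y^{-2}e^{|x-y|/2\xi}$ and use
$\phi_\beta(x)^2\le|\phi_\beta(x)\phi_\beta(x_\beta)|$. This gives, almost surely,
\begin{equation}\label{SULE}
|\phi_\beta(x)|\le C\jb{x_\beta}e^{-|x-x_\beta|/4\xi},\qquad
\#\{\beta:x_\beta=x\}\le C\log(2+|x|).
\end{equation}
The second bound holds because each orbital centred at $x$ has half its weight
within $C\log(2+|x|)$ sites of $x$. Interpolating with $|\phi_\beta|\le1$, we get
for all $\eta,A>0$
\begin{equation}\label{overlap}
\sum_x|\phi_\beta(x)\phi_\gamma(x)|\jb{x-x_\beta}^{s+1}
\le C_{\eta,A}\jb{x_\beta}^\eta\jb{x_\beta-x_\gamma}^{-A}.
\end{equation}

\subsection{Levels and Dipole Moments}

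We need two non-degeneracy properties. Both come from the recursion
\begin{equation}\label{rec}
u(x+1)=(\lambda-v_x)u(x)-u(x-1)
\end{equation}
and the following observation.

Suppose that $(q+1)b$ consecutive site energies are algebraically independent
over $\mathbb Q$. Let $\mathbb F$ be a field generated by $q$ real numbers. Cut
the sites into $q+1$ blocks of length $b$. Then some block is algebraically
independent over the field generated by $\mathbb F$ and the preceding blocks.
Otherwise all the site energies together would have transcendence degree at most
$(q+1)(b-1)$ over $\mathbb F$, whereas this degree is at least $(q+1)b-q$. We
call such a block \emph{free}.

Let $\mathbb F$ contain the energies and initial values of some solutions of
\eqref{rec}. On a free block these solutions are polynomials in the site energies
of the block. Any polynomial relation among them over $\mathbb F$ is then an
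identity in these variables. It may be differentiated, using
$\partial u(x+1)/\partial v_x=-u(x)$.

\begin{lemma}\label{levels}
Fix $n$. Let $\lambda_k,\psi_k$ be the ordered eigenvalues and normalized
eigenvectors of $h$ restricted to an interval of $L$ sites. Let $G_\delta$ be the
event that all level spacings are at least $\delta$ and that
$\|\sum_km_k\psi_k^2\|_2\ge\delta\|m\|_2$ for all real $m$ with at most $n$
nonzero entries. There are $C,c>0$ such that, for $L\ge C$ and $0<\delta\le1$:
\begin{itemize}
\item[(a)] $\mathbb P(G_\delta^c)\le L^C\delta^c$;
\item[(b)] for $j\le n$ distinct indices and any Borel set $B\subset\mathbb R^j$,
\[
\mathbb P\big(G_\delta,\ (\lambda_{k_1},\dots,\lambda_{k_j})\in B\big)
\le(L/\delta)^C|B|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $K=(4n+1)(n+1)$. For real solutions $u_1,\dots,u_n$ of \eqref{rec} with
energies $\lambda_1,\dots,\lambda_n$, put
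\[
F=\sum_{x=0}^{K+1}\Big(\sum_km_ku_k(x)^2\Big)^2,\qquad
N=\prod_{j<k}(\lambda_j-\lambda_k)\sum_km_k^2\big(u_k(0)^2+u_k(1)^2\big).
\]
We claim that $F=0$ implies $N=0$ when $v_1,\dots,v_K$ are algebraically
independent. Take a free block of length $n+1$ for the $4n$ numbers
$m_k,\lambda_k,u_k(0),u_k(1)$, and relabel its sites $1,\dots,n+1$. Define
\[
A_i(x)=\sum_km_k\lambda_k^iu_k(x)^2,\qquad
B_i(x)=\sum_km_k\lambda_k^iu_k(x)u_k(x-1).
\]
By \eqref{rec},
\[
\partial A_i(x)/\partial v_{x-1}=-2B_i(x),\qquad
A_{i+1}(x)=v_xA_i(x)+B_i(x)+B_i(x+1).
\]
If $F=0$, then $A_0$ vanishes identically for $2\le x\le n+2$. By induction $A_i$
vanishes for $2\le x\le n+2-i$. So $A_0,\dots,A_{n-1}$ vanish at $x=2$ and $x=3$.
For distinct $\lambda_k$, the Vandermonde determinant shows that each $m_ku_k$
vanishes at these two sites, and hence everywhere. This proves the claim.

The set of $(v_1,\dots,v_K)$ for which $F=0\ne N$ is solvable is semialgebraic,
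by the Tarski--Seidenberg theorem. By the claim it has empty interior. It
therefore lies in the zero set of a nonzero polynomial $\mathcal P$.

The \L ojasiewicz inequality \cite[Cor.~2.6.7]{BCR} says that if two polynomials
satisfy $F^{-1}(0)\subset G^{-1}(0)$ on a compact semialgebraic set, then
$|G|^a\le C|F|$ there for some $a$. We apply it with $G=\mathcal PN$ on a cube
containing all admissible values of the variables.

Minami's estimate \cite{Minami} bounds the probability of two levels in an energy
interval $I$ by $C(L|I|)^2$. Also $\mathbb P(|\mathcal P|<t)\le Ct^c$, as for any
nonzero polynomial. So, outside an event of probability $CL^2t^c$, all spacings
are at least $t$, and $|\mathcal P|\ge t$ on every window of $K$ sites, read in
either direction.

Given a unit vector $m$, choose $k$ with $m_k^2\ge1/n$. Take a window that starts
at a maximum of $|\psi_k|$ and runs towards the farther end of the interval. Then
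$|N|\ge t^{n^2}/(nL)$, and so $\|\sum_km_k\psi_k^2\|_2\ge(t/L)^C$. The choice
$t=L\delta^{1/C}$ proves (a), which is trivial if this $t$ exceeds one.

(b) We have $\partial\lambda_k/\partial v_x=\psi_k(x)^2$. On $G_\delta$ the
$j\times L$ Jacobian of the chosen levels has all singular values at least
$\delta$. By the Cauchy--Binet formula, some $j\times j$ submatrix has least
singular value at least $\sigma=c\delta^jL^{-j/2}$. Fix its $j$ sites, in at most
$L^j$ ways, and condition on the other site energies.

Within distance $\delta/4$ of $G_\delta$, second-order perturbation theory bounds
the second derivatives of the levels by $4/\delta$. Cover the range of the $j$
variables by $(C/\sigma\delta)^j$ cubes of side $c\sigma\delta$. Consider a cube
containing a point of $G_\delta$ at which the chosen submatrix has the above
property. On this cube the submatrix varies by at most $\sigma/2$. The map to the
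$j$ levels is therefore injective there, with Jacobian determinant at least
$(\sigma/2)^j$ in modulus. Changing variables and summing over the cubes gives (b).
\end{proof}

Let $X$ be the position operator and $X_{\beta\gamma}=(\phi_\beta,X\phi_\gamma)$.

\begin{lemma}\label{dipoles}
Almost surely, for every $\alpha$ there is $\gamma$ with $X_{\alpha\gamma}\ne0$
and $X_{\gamma\gamma}\ne X_{\alpha\alpha}$.
\end{lemma}

\begin{proof}
By \eqref{SULE}, only finitely many $\gamma$ have
$X_{\gamma\gamma}=X_{\alpha\alpha}$. If the lemma failed, we would have
$x\phi_\alpha(x)=\sum_ku_k(x)$ for a finite set of solutions $u_k$ of \eqref{rec}.
The site energies are almost surely algebraically independent, so there is a free
block of length two. For $x$ in this block, differentiate the relation at $x+1$
with respect to $v_x$. This gives
$(x+1)\phi_\alpha(x)=\sum_ku_k(x)=x\phi_\alpha(x)$. Thus $\phi_\alpha$ vanishes at
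two adjacent sites, which is impossible.
\end{proof}

\section{The equation of motion}

The Heisenberg equation couples $n_\alpha$ to products of ever more coherences
$E_{\beta\gamma}=c_\beta^\dagger c_\gamma$. We keep all these products and use
them to build a nearly conserved version of $n_\alpha$. Fix $\alpha$.

A \emph{word} with $k$ letters is a formal product
$w=E_{\beta_1\gamma_1}\cdots E_{\beta_k\gamma_k}$. As an operator it satisfies
\[
\|w\|\le1,\qquad [H_0,w]=\Delta(w)w,\qquad
\Delta(w)=\sum_i(\epsilon_{\beta_i}-\epsilon_{\gamma_i}).
\]
We call $w$ \emph{active} if $\alpha$ occurs a different number of times among
the $\beta_i$ and among the $\gamma_i$. All other words commute with $n_\alpha$.

Put $D(w)=\prod_i\jb{x_{\beta_i}-x_{\gamma_i}}$. Order the points
$0,x_{\beta_i},x_{\gamma_i}$ along the line, and let $P(w)$ be the product of
$\jb{z-z'}$ over consecutive points $z,z'$. The path through consecutive points
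is a minimal spanning tree, and $\jb{a+b}\le\jb a\jb b$. Hence $P(w)$ is at most
the corresponding product over the edges of any connected graph containing these
points, and every centre $z$ in $w$ has $\jb z\le P(w)$. For fixed $k$, at most
$CR\log^C(2R)$ tuples of sites have $P\le R$. By \eqref{SULE} a bound of the same
form holds for words.

\begin{lemma}\label{count}
Almost surely, for all $\alpha$, $k$ and $\eta>0$ there is $C$ such that, for
$R\ge1$ and $0<\theta\le1$,
\begin{equation}\label{cnt}
\#\{w\text{ active with $k$ letters}:P(w)\le R,\ |\Delta(w)|\le\theta\}
\le C(R/\theta)^\eta R\theta .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to treat dyadic $R$ and $\theta$ with $Z=R/\theta$ large. Put $n=2k$,
$\ell=\lceil\log^2Z\rceil$ and $\delta=Z^{-\eta'}$, with $\eta'>0$ small. For an
$n$-tuple of sites with $P\le R$, let $\Lambda$ be the union of the
$\ell$-neighbourhoods of these sites and of $0$. Let $\Lambda_0$ be the component
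of $\Lambda$ containing $0$. There are at most $C\ell^2$ possible intervals
$\Lambda_0$. By Lemma~\ref{levels}(a) and Borel--Cantelli, $G_\delta$ holds in all
of them once $Z$ is large.

Consider an active word with the given centres. By \eqref{SULE}, each of its
orbitals, restricted to its component of $\Lambda$, is an approximate eigenvector
with error smaller than any power of $1/Z$. In $\Lambda_0$ the spacings are at
least $\delta$, so distinct orbitals centred there are close to distinct
eigenvectors. For large $Z$ the orbital $\alpha$ is one of them. Hence
$|\Delta(w)|\le\theta$ implies
\begin{equation}\label{event}
\Big|\sum_jm_j\lambda_j(\Lambda_0)+E\Big|\le(n+1)\theta .
\end{equation}
Here $m$ is a nonzero integer vector with $\|m\|_1\le n$, and $E$ is a signed sum
of at most $n$ levels of $\Lambda\setminus\Lambda_0$.

There are at most $\ell^C$ choices of $m$ and $E$, and $E$ is independent of the
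potential in $\Lambda_0$. By Lemma~\ref{levels}(b), the expected number of tuples
for which both $G_\delta$ and \eqref{event} occur is at most
$(\ell/\delta)^CR\theta$. By Markov's inequality and Borel--Cantelli, the actual
number exceeds this by a factor $Z^{\eta'}$ for only finitely many pairs
$(R,\theta)$. Each tuple carries at most $(C\log Z)^n$ words. Taking $\eta'$ small
proves \eqref{cnt}.
\end{proof}

We use two consequences. For every $\eta>0$ and some $\eta_1>0$, and for active
words with a given number of letters,
\begin{equation}\label{dioph}
|\Delta(w)|\ge cP(w)^{-1-\eta},\qquad
\sum_{w\ \mathrm{active},\ |\Delta(w)|\le\theta}P(w)^{-s+\eta_1}
\le C\theta^{s-\eta}.
\end{equation}
The first bound holds because a count smaller than one is zero. It shows that the
sum starts at $P\ge c\theta^{-1+\eta'}$, for any $\eta'>0$. Summing \eqref{cnt}
over dyadic ranges of $P$ and using $s>1$ gives the second bound.

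Let $a=\sum_wa_ww$ be a sum over words with a fixed number of letters, whose
coefficients may depend on $\theta$. We say that $a$ has \emph{size} $B$ if, for
all $\eta,A>0$,
\[
|a_w|\le C_{\eta,A}\,B\,P(w)^{-s+\eta}D(w)^{-A},
\]
with constants independent of $\theta$. Such a sum converges absolutely, and
$\|a\|\le CB$.

\begin{lemma}\label{closure}
If $a$ and $b$ have sizes $B$ and $B'$, then $[H_0,a]$ and $[\cV,a]$ have size
$B$, and $[a,b]$ has size $BB'$.
\end{lemma}

\begin{proof}
The claim for $H_0$ holds because $\Delta$ is bounded.

For $[a,b]$ use the Leibniz rule and
$[E_{\beta\gamma},E_{\mu\nu}]=\delta_{\gamma\mu}E_{\beta\nu}
-\delta_{\nu\beta}E_{\mu\gamma}$. Two words $w,w'$ produce words $w''$ with
$P(w'')\le P(w)P(w')$ and $D(w'')\le D(w)D(w')$. Given $w''$, the pair $w,w'$ is
determined by the contracted orbital, up to boundedly many choices. By
\eqref{SULE}, two spare powers of $D(w)^{-1}$ make the sum over this orbital at
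most $CP(w'')^\eta$.

The operator $\cV$ itself has no finite size, and here charge conservation is
essential. Since $E_{\beta\gamma}$ commutes with the electron number,
\[
[\cV,E_{\beta\gamma}]=\frac12\sum_y\big\{\rho_y,[N_y,E_{\beta\gamma}]\big\},
\qquad N_y=\sum_x\big(V(x-y)-V(x_\beta-y)\big)\rho_x .
\]
Expand this in orbitals. In each term one index $\zeta\in\{\beta,\gamma\}$ is
replaced by some $\zeta'$, and a letter $E_{\mu\nu}$ is inserted. The coefficient is
\[
\pm\frac12\sum_{x,y}\phi_{\zeta'}(x)\phi_\zeta(x)
\big(V(x-y)-V(x_\beta-y)\big)\phi_\mu(y)\phi_\nu(y).
\]
By \eqref{diff} and \eqref{overlap}, its modulus is at most
\[
C\jb{x_\zeta}^\eta\jb{x_\mu}^\eta\jb{x_\beta-x_\gamma}^{s}
\jb{x_\beta-x_\mu}^{-s}Q^{-A},\qquad
Q=\jb{x_\zeta-x_{\zeta'}}\jb{x_\mu-x_\nu}.
\]
If $E_{\beta\gamma}$ is a letter of $w$, the resulting word $w''$ obeys
\[
P(w'')\le P(w)\jb{x_\beta-x_\mu}Q,\qquad D(w'')\le D(w)Q .
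\]
Moreover $\jb{x_\zeta}$ and $\jb{x_\mu}$ are at most $P(w)\jb{x_\beta-x_\mu}$, and
$\jb{x_\beta-x_\gamma}\le D(w)$. Given $w''$, the word $w$ is determined by
$\zeta$, up to boundedly many choices. Spare powers of $Q^{-1}$ control the sum
over $\zeta$ as before. Since $\eta$ and $A$ are arbitrary, the claim follows.
\end{proof}

\begin{proposition}\label{dress}
Almost surely, for every $\alpha$ and $\eta>0$ there are projections
$I_\alpha(U)$ with
\[
\|I_\alpha-n_\alpha\|\le CU,\qquad \|[H,I_\alpha]\|\le CU^{p+3-\eta}.
\]
\end{proposition}

\begin{proof}
Let $0<\eta<1$ and $\theta=U^{1-\eta}$, and choose $K\ge2$ with $\eta(K-1)\ge s$.
We construct an anti-Hermitian operator $S=\sum_{k=1}^KU^kS_k$ and set
$I_\alpha=e^{-S}n_\alpha e^S$.

\emph{First order.} The coefficient of $w=E_{\beta\gamma}E_{\mu\nu}$ in $\cV$ is
\[
b_w=\frac12\sum_{x,y}\phi_\beta(x)\phi_\gamma(x)V(x-y)\phi_\mu(y)\phi_\nu(y).
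\]
Put $S_1=\sum_{w\ \mathrm{active}}b_w\Delta(w)^{-1}w$, without any cutoff. We
claim that $S_1$ has size 1.

An active word has an off-diagonal letter containing $\alpha$, say
$E_{\beta\gamma}$. Then $P(w)\le CD(w)\jb{x_\beta-x_\mu}$. Since
$\phi_\beta\perp\phi_\gamma$, we may replace $V$ in $b_w$ by the first difference
in \eqref{diff}. There are two cases.
\begin{itemize}
\item If $\mu=\nu$, this gives $|b_w|\le CP^{-s+\eta'}D^{-A}$ for all
$\eta',A>0$. Here $\Delta(w)=\Delta(E_{\beta\gamma})$, so \eqref{dioph} for
one-letter words gives $|\Delta(w)|\ge cD^{-2}$.
\item If $\mu\ne\nu$, we may use the second difference, which gives
$|b_w|\le CP^{-s-1+\eta'}D^{-A}$. The extra power pays for
$|\Delta(w)|\ge cP^{-1-\eta'}$.
\end{itemize}
This proves the claim. By construction $\cV+[S_1,H_0]$ commutes with $n_\alpha$.

\emph{Higher orders.} For $2\le k\le K$, the coefficient of $U^k$ in $e^SHe^{-S}$
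is $[S_k,H_0]+T_k$. Here $T_k=\sum_wt_ww$ is a finite combination of nested
commutators of $S_1,\dots,S_{k-1}$ with $H_0$ or $\cV$. Define
\[
S_k=\sum_{w\ \mathrm{active},\ |\Delta(w)|>\theta}t_w\Delta(w)^{-1}w .
\]
In the basis of Slater determinants of orbitals, $S_k$ arises from the Hermitian
matrix $T_k$ by keeping a symmetric set of entries and dividing them by the
energy differences. So $S_k$ is anti-Hermitian, as is $S_1$.

We show inductively that $S_k$ has size $\theta^{1-k}$. A nested commutator of
total order $k$ in $T_k$ contains either $H_0$ and at least two of the $S_j$, or
$\cV$ and at least one. By Lemma~\ref{closure} it has size $\theta^{2-k}$ in both
cases. Division by $\Delta$ costs at most $\theta^{-1}$. In particular
$\|S\|\le CU$, which proves the first assertion.

\emph{Remainder.} At each order $2\le k\le K$, the only active words left have
$|\Delta|\le\theta$. By \eqref{dioph}, their sum has norm at most
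\[
CU^k\theta^{2-k}\theta^{s-\eta}\le CU^2\theta^{s-\eta}.
\]
Expand $e^SHe^{-S}$ to $K$ commutators with $S$. Since $e^{S}$ is unitary, the
Taylor remainder is bounded by the norm of the $(K+1)$-fold commutator. What we
have not yet counted is thus bounded by finitely many nested commutators of
orders $k>K$, each of size $\theta^{2-k}$. They contribute at most
$CU^2(U/\theta)^{K-1}\le CU^{2+s}$.

Hence $\|[H,I_\alpha]\|=\|[e^SHe^{-S},n_\alpha]\|\le CU^{s+2-(s+1)\eta}$. Since
$s+2=p+3$, renaming $\eta$ finishes the proof.
\end{proof}

\section{Results}

\subsection{No Faster Relaxation}

\begin{theorem}\label{slow}
Almost surely, for every orbital $\alpha$ and every $\eta>0$ there is $C$ such
that, for all $0<U\le1$ and all $t$,
\[
\|n_\alpha(t)-n_\alpha\|\le C\big(U+U^{p+3-\eta}|t|\big).
\]
\end{theorem}

\begin{proof}
The left side is at most $2\|I_\alpha-n_\alpha\|+|t|\,\|[H,I_\alpha]\|$. Apply
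Proposition~\ref{dress}.
\end{proof}

The same time scale holds for the energy distribution of the whole chain. For a
bounded function $F$, put
\[
\mathcal E_L=\frac1{2L+1}\sum_{|x|\le L}\sum_\alpha
\phi_\alpha(x)^2F(\epsilon_\alpha)n_\alpha .
\]
With $F(\epsilon)=\epsilon$ on the spectrum, this is the single particle energy
per site, whose relaxation was monitored in \cite{BVS}. Let $t_U=U^{-p-3+\eta}$ and
\[
\Theta_x=\sum_\alpha\phi_\alpha(x)^2\sup_{|t|\le t_U}\|n_\alpha(t)-n_\alpha\|.
\]
The sequence $\Theta_x$ is stationary, ergodic and bounded by one. Therefore,
almost surely,
\[
\limsup_{L\to\infty}\sup_{|t|\le t_U}\|\mathcal E_L(t)-\mathcal E_L\|
\le\|F\|_\infty\,\mathbb E\,\Theta_0 .
\]
By Theorem~\ref{slow} and dominated convergence, the right side tends to zero as
$U\to0$.

\subsection{The Bound Is Attained}

\begin{theorem}\label{fast}
For every $\eta>0$ there is an integer $M$ with the following property. Fix $R$.
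With probability tending to one as $U\to0$, for every orbital $\alpha$ with
$|x_\alpha|\le R$ there is an initial $M$-electron Slater determinant for which
the population of $\alpha$ is at least $1-\eta$ at time zero and at most $\eta$
at some time $t\le U^{-p-3-\eta}$.
\end{theorem}

\begin{proof}
Fix $0<\kappa<1/10$ with $3\kappa(s+1)<\min(\eta,1)$, and put
\[
\ell_0=\log^2\tfrac1U,\quad \ell=\lceil\log^3\tfrac1U\rceil,\quad
g=U^{1/2},\quad \theta=U^{1+\kappa},\quad Y=U^{-1-3\kappa}.
\]
A \emph{box} is an interval of $2\ell+1$ sites, and $\lambda(\psi)$ is the level
of a box eigenvector $\psi$. Take $\delta=U^{c_0}$, with $0<c_0<1/4$ so small that
the factor $(L/\delta)^C$ in Lemma~\ref{levels}(b), with $n=3$, is at most
$U^{-1/8}$ for a box.

An event is \emph{likely} if it fails with probability at most $U^c$. We will
intersect at most $\ell^C$ such events, with a common $c$. We write $O(U^\infty)$
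for a quantity smaller than every power of $U$.

\medskip
\emph{Step 1: transitions.} Call a box \emph{regular} if $G_\delta$ holds and
every eigenvector is at most $e^{-\ell_0/4\xi}$ in modulus at distance $\ell_0$ or
more from any of its maxima. By \eqref{KS} and Lemma~\ref{levels}(a), regularity
is likely. An eigenvector is \emph{central} if its maxima lie within $\ell_0$ of
the middle of the box. A regular box has a central eigenvector, since some
eigenvector has weight at least $1/(2\ell+1)$ on the middle site.

A \emph{transition} is an ordered pair $(\psi,\psi')$ of central eigenvectors of
a regular box such that
\[
|(\psi,X\psi')|\ge1/\ell_0,\qquad |d|\ge1/\ell_0,\qquad
d=(\psi,X\psi)-(\psi',X\psi').
\]
Its frequency is $\lambda(\psi)-\lambda(\psi')$.

Let $B_0$ be the box around the origin. Given $\alpha$, take $\gamma$ from
Lemma~\ref{dipoles}. If $B_0$ is regular and $U$ is below a threshold depending on
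the sample and on $R$, then $\phi_\alpha$ and $\phi_\gamma$ are within
$O(U^\infty)$ of the two members of a transition. This follows from \eqref{SULE}
and the level spacing. It therefore suffices to show that, with likely success,
any given transition $(\psi,\psi')$ of $B_0$ can be driven within the stated time.
Write $d_0$ for its value of $d$, and $\sigma$ for the sign of $d_0$.

\medskip
\emph{Step 2: a partner.} Cut the bounded range of frequencies into cells of
length $\theta$. Let $\pi_I$ be the probability that a box has a transition with
frequency in the cell $I$ and with $d>0$. By reflection symmetry, the probability
with $d<0$ is the same. The probability that $B_0$ has a transition in a cell
with $\pi_I\le U^{1+2\kappa}$ is at most $CU^{1+2\kappa}/\theta=CU^\kappa$. We
discard this event and condition on $B_0$.

Place $cY/\ell$ disjoint boxes in $[Y,2Y]$. Except with probability
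$\exp(-cU^{-\kappa}/\ell)$, one of them has a transition $(\chi',\chi)$ in the
same cell as $(\psi,\psi')$ whose $d$ has sign $-\sigma$. Call this box $B_1$ and
its middle $y$. The reversed transition $(\chi,\chi')$ has $d=d_1$ of sign
$\sigma$. The energies of
\[
e_1=\psi\otimes\chi,\qquad e_2=\psi'\otimes\chi'
\]
differ by at most $\theta$. We also require:
\begin{itemize}
\item[(G)] every other product of box eigenvectors has energy at least $g$ away
from that of $e_1$.
\end{itemize}
For products containing $\chi$ or $\chi'$, this follows from the spacing in $B_0$.
Any other violation confines three distinct levels of $B_1$ to a set of volume
$C\theta g$. By Lemma~\ref{levels}(b), the probability that this happens in any
of the candidate boxes is at most
\[
Y\ell^CU^{-1/8}\theta g=\ell^CU^{3/8-2\kappa}.
\]
So (G) is likely.

We will add a bounded number of \emph{spectators}. Each occupies a central
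eigenvector $\varphi$ of a new box, and $\varphi$ is tensored onto both $e_1$ and
$e_2$. The new box is always disjoint from the boxes examined so far, and its
position depends only on them. It is likely to be regular. It is also likely to
preserve (G). Indeed, a violation puts one of its level differences within $g$ of
one of $\ell^C$ given numbers, which has probability at most $\ell^CU^{-1/8}g$.

\medskip
\emph{Step 3: reduction to two levels.} For now, confine one electron to each box.
On $\bigotimes_j\ell^2(B_j)$, let $H^0$ be the sum of the box Hamiltonians,
shifted so that $H^0e_1=0$. The interaction is $\cW=U\sum_{i<j}V(x_i-x_j)$, and
$\|\cW\|\le CU$.

We use standard degenerate perturbation theory \cite{Kato}. For any perturbation
$W$ with $\|W\|\le cg$, let $\Pi(W)$ be the Riesz projection of $H^0+W$ for the
circle $|z|=g/2$. By (G), $\Pi=\Pi(0)$ projects onto the span of $e_1,e_2$. On
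this span define
\[
N=\Pi\,\Pi(W)\,\Pi,\qquad \cR=\Pi(W)N^{-1/2},\qquad
\cK(W)=N^{-1/2}\Pi(H^0+W)\cR .
\]
For Hermitian $W$, the map $\cR$ is an isometry onto the range of $\Pi(W)$, with
\[
(H^0+W)\cR=\cR\,\cK(W),\qquad \|\cR-\Pi\|\le C\|W\|/g .
\]
The $2\times2$ matrix $\cK$ is analytic in $W$ and bounded by $Cg$, and its
derivative at zero is $W\mapsto\Pi W\Pi$. Cauchy's estimate thus gives, for
$\|W\|,\|Z\|\le CU$,
\begin{equation}\label{lip}
\|\cK(W+Z)-\cK(W)-\Pi Z\Pi\|\le CU^{1/2}\|Z\| .
\end{equation}
Adding a constant of order $U$ to $W$ only adds the same constant to $\cK$. Define
the \emph{detuning} $\cD=\cK_{11}(\cW)-\cK_{22}(\cW)$. Without spectators, $\cW$
is constant up to $O(U\ell Y^{-s})$, so $|\cD|\le2\theta$.

\medskip
\emph{Step 4: tuning.} Add a spectator in a box with middle $z$, at distance at
least $|z|/2\gg\ell$ from the other middles. By (G), the matrix $\cK$ is unchanged
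as long as the spectator does not interact. Its interaction is constant up to
$O(U\ell|z|^{-s})$. By \eqref{lip} and Taylor expansion, it changes $\cD$ by
\begin{equation}\label{shift}
U\big[d_0V'(-z)+d_1V'(y-z)\big]
+O\Big(U|z|^{-s}\big(\ell^2|z|^{-1}+\ell U^{1/2}\big)\Big).
\end{equation}
Put the first spectator at $z=r_0=\lceil U^{-\kappa/2s}\rceil$. Its shift is much
larger than $\theta$, so afterwards
\[
\sigma\cD=Uu_0,\qquad u_0=p|d_0|r_0^{-s}(1+o(1))>0 .
\]
All further spectators go to the left of the origin. Let $q=U^{\kappa/4s}$ and
\[
f(r)=p|d_0|(r+a_0)^{-s}+p|d_1|(r+y+a_0)^{-s}.
\]
Since $d_0$ and $d_1$ have the same sign, \eqref{shift} shows that a spectator at
$-r$, with $r\ge r_0/2$, lowers $\sigma\cD$ by $Uf(r)(1+o(q))$.

Given $\sigma\cD=Uu_{j-1}$, put the next spectator at $-r_j$, where $r_j$ is the
integer nearest to the solution of $f(r)=(1-q)u_{j-1}$. Then $\sigma\cD$ becomes
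$Uu_j$ with
\[
u_j=qu_{j-1}(1+o(1))>0 .
\]
We have $r_1\ge r_0/2$. Since $f$ decreases and $f(2r)\ge2^{-s}f(r)$, we also have
$r_{j+1}\ge2r_j$. So the conditions on the positions hold at every step. After
$\lceil4s(s+3)/\kappa\rceil$ steps,
\begin{equation}\label{tuned}
|\cD|\le CU^{s+4}.
\end{equation}
This fixes the number $M$ of electrons, which depends only on $p$ and $\eta$.

\medskip
\emph{Step 5: the coupling.} Let $z_j$ be the middle of $B_j$, and put
\[
Z=U\sum_{j\ne1}\big[V(x_j-x_1)-V(z_j-x_1)-V(x_j-y)+V(z_j-y)\big].
\]
By Taylor expansion $\|Z\|\le CU\ell^2Y^{-s-1}$. The operator $H^0+\cW-Z$ is the
sum of a term acting on the partner and a term acting on the other electrons. By
(G), the two corresponding factors of $e_1$ are simple levels, isolated by a gap
$g$. Perturbing each factor separately gives an eigenvector within $O(U/g)$ of
$e_1$, with eigenvalue $O(U)$.

Hence $\cK^\flat=\cK(\cW-Z)$ has an eigenvector $(1,b)$ with $|b|\le CU^{1/2}$.
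Its eigenvalue equation, together with \eqref{lip} and \eqref{tuned}, gives
\[
|\cK^\flat_{12}|\le CU^{1/2}|\cK^\flat_{11}-\cK^\flat_{22}|
\le CU^{3/2}\ell^2Y^{-s-1}.
\]
Only the term $j=0$ contributes to $(e_1,Ze_2)$, because $\psi\perp\psi'$. Using
\eqref{lip} again, and expanding $V$ to second order, we find
\[
\cK_{12}(\cW)=-UV''(y)(\psi,X\psi')(\chi,X\chi')
+O\big(U^{3/2}\ell^3Y^{-s-1}\big).
\]
The error is negligible against the first term, so
\[
|\cK_{12}|\ge c\,\ell_0^{-2}\,U^{s+2+3\kappa(s+1)}\gg|\cD| .
\]
At the time $t_*=\pi/(2|\cK_{12}|)\le U^{-p-3-\eta}$, the vector
$e^{-it_*\cK}e_1$ therefore equals $e_2$ up to a phase and an error $o(1)$.

\medskip
\emph{Step 6: removing the walls.} Let $Q_k$, $k\ge1$, project onto those products
of box eigenvectors in which some factor is centred farther than $3k\ell_0$ from
the middle of its box. It commutes with $H^0$ and annihilates $e_1$ and $e_2$.
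Since $\cW$ is a multiplication operator and the boxes are regular,
\[
\|Q_{k+1}\cW(1-Q_k)\|=O(U^\infty).
\]
Let $\Psi$ be a normalized eigenvector of $H^0+\cW$ in the range of $\Pi(\cW)$. Its
eigenvalue $E$ is $O(U)$, and $(H^0-E)Q_{k+1}\Psi=-Q_{k+1}\cW\Psi$. By (G),
\[
\|Q_{k+1}\Psi\|\le CU^{1/2}\|Q_k\Psi\|+O(U^\infty).
\]
For fixed $k$, the vector $(1-Q_k)\Psi$ is $O(U^\infty)$ at the walls, because
$\ell\gg k\ell_0$. Since $k$ is arbitrary, the same holds for $\Psi$.

Normalized antisymmetrization $\iota$ embeds the tensor product isometrically in
Fock space. It intertwines $H^0+\cW$ with $H$, apart from a constant and the
hopping across the walls. By Duhamel's formula, $e^{-it_*H}\iota\cR e_1$ equals
$\iota\cR e^{-it_*\cK}e_1$ up to a phase and an error $t_*O(U^\infty)$.

Finally, $\|\cR-\Pi\|=O(U^{1/2})$. So the Slater determinant $\iota e_1$ evolves
into $\iota e_2$, up to a phase and an error $o(1)$. The population of $\alpha$ is
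$1-o(1)$ in the first state and $o(1)$ in the second.
\end{proof}

\subsection{The Relaxation Rate}

Define the shortest relaxation time of an orbital by
\[
\tau_\alpha=\inf\{t>0:\|n_\alpha(t)-n_\alpha\|\ge1/2\}.
\]
Theorems~\ref{slow} and \ref{fast} together give
\begin{equation}
\lim_{U\to0}\frac{\log\tau_\alpha}{\log(1/U)}=p+3
\end{equation}
in probability, simultaneously for all orbitals centred in any fixed bounded
interval. For the Coulomb interaction, the fastest rate is
$\Gamma=1/\tau_\alpha=U^{4+o(1)}$ at every fixed disorder strength.

\section{Summary}

We have determined the exponent of the fastest electron-electron relaxation in a
weakly interacting Anderson chain, from the exact many-body dynamics. It is $p+3$
for an interaction decaying as $r^{-p}$, and $4$ for the Coulomb interaction. On
the time scales $U^{-1.6}$ and $U^{-2}$ suggested by \cite{BVS,Varga}, a given
Coulomb-chain population changes by only $O(U)$, whatever the initial state.
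Neither exponent can therefore describe relaxation towards a Fermi--Dirac
distribution as $U\to0$.

The results are asymptotic, and they concern the exact rather than the factorized
equation of motion. They do not conflict with numerical fits for short chains at
moderate coupling. The state of Theorem~\ref{fast} is tuned to the sample and to
$U$, and a generic state may relax more slowly. The lifetime of generic states
and the dependence of the rate on the disorder strength are not determined here.

\end{document}
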